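\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\car}{{\mathsf c}}
\newcommand{\hof}{{\mathsf h}}
\newcommand{\zs}{{\mathsf z}}
\newcommand{\conv}{\operatorname{conv}}
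\newcommand{\GR}[2]{{\mathsf{#1}}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Carath\'eodory numbers of polar orbitopes]{Carath\'eodory numbers of polar orbitopes and sums of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\ka\oplus\p$ be a Cartan decomposition of a real semisimple Lie algebra and $\co\subset\p$ an orbit of the connected group $K$. We determine the Carath\'eodory number of $\conv\co$. This answers a question of Sanyal, Sottile, and Sturmfels for all polar representations of connected groups. The number equals the least $m$ such that the sum of $m$ copies of $\co$ is convex. It is given exactly by Horn's inequalities for the type $\mathsf A$ subdiagrams of the restricted Dynkin diagram, and two explicit inequalities per subdiagram determine it up to an additive error of $2$. For the orbits of fundamental weights, it is one more than the number of nodes of the longest simply-laced path starting at the corresponding node. In particular, the Carath\'eodory number of $\conv SO(n)$ equals $n$ for $n\ge 4$.
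\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\g=\ka\oplus\p$ be a Cartan decomposition of a real semisimple Lie algebra, $K\subset\mathrm{Aut}(\g)$ the connected subgroup with Lie algebra $\ka$, and $\ah_+$ a closed Weyl chamber in a Cartan subspace $\ah\subset\p$. For a nonzero $\lb\in\ah_+$, set $\co_\lb=K{\cdot}\lb$. The convex body $\cC_\lb=\conv\co_\lb$ is called a {\it polar orbitope}. By~\cite[Prop.\,6]{dadok}, the orbits of all polar representations of connected compact groups arise in this way. Examples are the convex hulls of the coadjoint orbits, of the group $SO(n)$, and of the set of Hermitian matrices with a given spectrum.

The {\it Carath\'eodory number} $\car(\lb)$ is the least $m$ such that each point of $\cC_\lb$ is a convex combination of $m$ points of $\co_\lb$. Finding the Carath\'eodory numbers of orbitopes is one of the ten problems posed by Sanyal, Sottile, and Sturmfels~\cite[Question\,3]{sss}. For polar orbitopes, their questions on faces and on spectrahedral representations are answered in~\cite{bgh} and~\cite{ks}. Here we answer the question on Carath\'eodory numbers.

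The following was known. The theorems of Kostant and Carath\'eodory give $\car(\lb)\le\dim\ah+1$. For Hermitian $n\times n$ matrices this bound is $n$, and $n$ equal weights suffice~\cite{bl}. Convex combinations of projections, including those of a fixed rank, were studied by Choi and Wu~\cite{cw}. The result of Chiriv\`\i, Kumar, and Maffei on $V(\rho)\otimes V(\rho)$~\cite{ckm} amounts to the convexity of $\co_\rho+\co_\rho$. In the same language of tensor products, Gao and Wang~\cite{gw} found all integral $\lb$ with $\co_\lb+\co_\lb$ convex in the classical types.

To state our results, we need two definitions. For $x=(x_1\ge\dots\ge x_n)$, let $\zs(x)$ be the least number of Hermitian matrices with spectrum $x$ whose sum is a scalar matrix. Cyclic permutations of a diagonal matrix show that $\zs(x)\le n$. Next, a {\it chain} is a set of simple restricted roots $J=\{\ap_1,\dots,\ap_{n-1}\}$ that forms, in this order, a subdiagram of type $\GR{A}{n-1}$. The {\it spectrum of $\lb$ along $J$} is the sequence
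\[
 x^J=(x_1,\dots,x_n), \quad\text{where}\quad x_i-x_{i+1}=(\lb,\ap_i).
\]
It is defined up to adding a constant and up to the reversal $x\mapsto(-x_n,\dots,-x_1)$. Neither operation affects the statements below.

\begin{thm}\label{thm:main1}
For $m\ge 2$, the following conditions are equivalent:
\begin{itemize}
\item[\sf (i)] $\car(\lb)\le m$;
\item[\sf (ii)] the sum $\co_\lb+\dots+\co_\lb$ with $m$ summands is convex;
\item[\sf (iii)] $\zs(x^J)\le m$ for every chain $J$.
\end{itemize}
That is, $\car(\lb)=\max_J \zs(x^J)$, where $J$ ranges over the chains.
\end{thm}

Condition {\sf (iii)} is a finite system of Horn inequalities, so this determines $\car(\lb)$ in all types. That system is large and recursively defined. However, two inequalities per chain already give almost the exact value. Write $\bar x$ for the arithmetic mean of $x_1,\dots,x_n$. We say that $x$ is {\it $m$-balanced} if either $n\le m$ or
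\begin{equation}\label{eq:bal}
 x_1+(x_{n-m+2}+\dots+x_n)\ \le\ m\bar x\ \le\ (x_1+\dots+x_{m-1})+x_n .
\end{equation}
Let $\hof(\lb)$ be the least $m\ge2$ such that $x^J$ is $m$-balanced for every chain $J$.

\begin{thm}\label{thm:main2}
For every polar orbitope, $\hof(\lb)\le\car(\lb)\le\hof(\lb)+2$.
\end{thm}

The error term cannot be dropped, since $\car(\lb)=\hof(\lb)+1$ does occur (Example~\ref{ex:gap}). We do not know whether $2$ can be replaced with $1$. Among the consequences are the following.
\begin{itemize}
\item If $\lb$ is a fundamental weight, then $\car(\lb)=\hof(\lb)$, and this number is read off from the Dynkin diagram, see Theorem~\ref{thm:fund} and Table~\ref{table:fund}.
\item If the numbers $(\lb,\ap)$, for $\ap$ simple, differ by a factor of at most $R$, then $\car(\lb)=O(\sqrt R)$ regardless of the rank, see Corollary~\ref{cor:ratio}.
\item We find how many conjugates of a given Hermitian or real symmetric matrix are needed to represent all matrices that it majorises, see Section~\ref{subs:maj}.
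\end{itemize}

\underline{Main notation}.
\begin{itemize}
\item[--] $(\ ,\ )$ is the Killing form on $\p$, which we use to identify $\ah$ with $\ah^*$;
\item[--] $\Delta$ is the system of indivisible restricted roots and $\Pi$ its set of simple roots;
\item[--] $W$ is the Weyl group, $w_0$ its longest element, and $\mu^*=-w_0\mu$;
\item[--] for $J\subset\Pi$, we write $\lb=\lb_J+\lb^J$, where $\lb_J\in\BR J$ and $\lb^J\perp J$;
\item[--] $[a,b]=\{a,a+1,\dots,b\}$ for integers $a\le b$.
\end{itemize}

\section{Recollections on orbitopes, polygons, and majorisation}

\noindent
Each $K$-orbit in $\p$ meets $\ah$ in one $W$-orbit and $\ah_+$ in one point. By Kostant's theorem~\cite[Theorem\,8.2]{ko}, the orthogonal projection of $\co_\lb$ to $\ah$ equals $\conv(W\lb)$. Together with~\cite[Lemma\,3.3]{ko}, this shows that
\begin{equation}\label{eq:kostant}
 P_\lb:=\cC_\lb\cap\ah_+=\{\mu\in\ah_+\mid \lb-\mu\in\BR_{\ge0}\Pi\}.
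\end{equation}
The vertices of this polytope are known, see~\cite{bjk}. We include a short proof of what we need.

\begin{lm}\label{lm:vert}
All points $\lb^J$, $J\subset\Pi$, belong to $\cC_\lb$, and every vertex of $P_\lb$ is one of them.
\end{lm}
\begin{proof}
The point $\lb^J$ is the average of $W_J\lb$, where $W_J$ is generated by the reflections in $J$. Hence $\lb^J\in\cC_\lb$.

Let $\mu$ be a vertex of $P_\lb$, and write $\lb-\mu=\sum_{\gamma\in J}c_\gamma\gamma$ with all $c_\gamma>0$. If $\beta\in\Pi\setminus J$, then $(\mu,\beta)=(\lb,\beta)-\sum c_\gamma(\gamma,\beta)$ is a sum of non-negative terms. Hence $(\mu,\beta)=0$ implies $\beta\perp J$. Assume that $(\mu,\ap)>0$ for some $\ap\in J$, and take a nonzero $\nu\in\BR J$ orthogonal to $J\setminus\{\ap\}$. Then $\nu$ is orthogonal to every simple root that is orthogonal to $\mu$. Therefore $\mu\pm\varepsilon\nu\in P_\lb$ for small $\varepsilon$, which is impossible. Thus $\mu\perp J$, i.e., $\mu=\lb^J$.
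\end{proof}

\subsection{Polygons}
For $k\ge3$, the side lengths of the closed $k$-gons in $\p$ form the set
\[
 \Gamma_k=\{(\mu_1,\dots,\mu_k)\in\ah_+^k\mid 0\in K{\cdot}\mu_1+\dots+K{\cdot}\mu_k\}.
\]
It is stable under permutations of the $\mu_i$. We use the following result of Kapovich, Leeb, and Millson.

\begin{thm}[{\cite[Theorems\,1.1--1.3]{klm}}]\label{thm:klm}
The set $\Gamma_k$ is a convex polyhedral cone, and it depends only on the pair $(\ah,W)$.
\end{thm}

In type $\mathsf A$, this cone is defined by Horn's inequalities, see~\cite{fulton}.

\subsection{Majorisation}
For $x,y\in\BR^n$, we write $y\prec x$ if $y$ is a convex combination of permutations of $x$. Equivalently, $\sum y_i=\sum x_i$ and $\sum(y_i-t)_+\le\sum(x_i-t)_+$ for all $t\in\BR$, where $u_+=\max\{u,0\}$. By the Schur--Horn theorem, there is then a real symmetric matrix with spectrum $x$ and diagonal $y$. See~\cite[Chapters\,4 and~9]{moa} for these facts.

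\begin{lm}\label{lm:maj}
Let $x,y\in\BR^n$ have equal sums. Suppose that the sum of the positive entries of $y$ is at most $(\max x_i)_+$, and that the same holds for the pair $-x,-y$. Then $y\prec x$.
\end{lm}
\begin{proof}
For $t\ge0$, we have
\[
 \textstyle\sum(y_i-t)_+\le\bigl(\sum (y_i)_+-t\bigr)_+\le(\max x_i-t)_+\le\sum(x_i-t)_+ .
\]
For $t\le0$, the same argument gives $\sum(t-y_i)_+\le\sum(t-x_i)_+$. Since the sums of $x$ and $y$ agree, this is the required inequality.
\end{proof}

\section{Secant sets of orbits and Levi subalgebras}

\noindent
For $m\ge2$, let $\cS_m(\lb)$ be the set of convex combinations of $m$ points of $\co_\lb$. It is a convex analogue of a secant variety. These sets are $K$-stable and increase with $m$. Since $\co_\lb$ lies on a sphere and is not a point, $\car(\lb)\ge2$. Hence $\car(\lb)$ is the least $m$ with $\cS_m(\lb)=\cC_\lb$.

\begin{lm}\label{lm:equal}
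One has $\cS_m(\lb)=\frac1m(\co_\lb+\dots+\co_\lb)$. The set $\cS_m(\lb)\cap\ah_+$ is convex and depends only on $\ah$, $W$, $m$, and $\lb$.
\end{lm}
\begin{proof}
Let $\mu\in\ah_+$, and let $t_j\ge0$ with $\sum t_j=1$. Then $\mu\in t_1\co_\lb+\dots+t_m\co_\lb$ if and only if $(t_1\lb,\dots,t_m\lb,\mu^*)\in\Gamma_{m+1}$. Average this tuple over the cyclic permutations of its first $m$ entries. By Theorem~\ref{thm:klm}, the result still lies in $\Gamma_{m+1}$. Consequently,
\[
 \cS_m(\lb)\cap\ah_+=\{\mu\in\ah_+\mid(\lb/m,\dots,\lb/m,\mu^*)\in\Gamma_{m+1}\},
\]
and all assertions follow.
\end{proof}

By this lemma and~\eqref{eq:kostant}, we may replace $\g$ with the complex semisimple Lie algebra having root system $\Delta$. We do so for the rest of this section.

For $J\subset\Pi$, let $\g_J=\ka_J\oplus\p_J$ be the semisimple subalgebra with simple roots $J$, and let $K_J\subset K$ be the corresponding connected subgroup. It fixes $\lb^J$. Let $\zs_J$ be the least $m\ge1$ such that $0$ is a sum of $m$ elements of $K_J{\cdot}\lb_J$. Lemma~\ref{lm:equal}, applied to $\g_J$, shows that
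\begin{equation}\label{eq:mono}
 \text{$0$ is a sum of $m$ elements of $K_J{\cdot}\lb_J$ for every $m\ge\zs_J$.}
\end{equation}
In particular, $\zs_J$ is the maximum of the corresponding numbers for the connected components of $J$. If $J$ is a chain, then $\p_J$ is a space of traceless Hermitian matrices and $\zs_J=\zs(x^J)$.

\begin{prop}\label{prop:levi}
One has $\lb^J\in\cS_m(\lb)$ if and only if $\zs_J\le m$.
\end{prop}
\begin{proof}
Since $K_J{\cdot}\lb=\lb^J+K_J{\cdot}\lb_J$, the ``if'' part is clear.

Suppose that $m\lb^J=y_1+\dots+y_m$ with $y_j\in\co_\lb$. It suffices to prove that $y_j\in K_J{\cdot}\lb$ for all $j$. Choose $\xi\in\ah_+$ such that $J=\{\ap\in\Pi\mid(\xi,\ap)=0\}$. By Kostant's theorem, the maximum of $(\,\cdot\,,\xi)$ on $\co_\lb$ equals $(\lb,\xi)=(\lb^J,\xi)$. Hence it is attained at every $y_j$, and differentiation along the orbit gives $[y_j,\xi]=0$.

Thus $y_j\in\ah+\p_J$, so $y_j$ is $K_J$-conjugate to some $\nu\in W\lb$ with $(\nu,\ap)\ge0$ for all $\ap\in J$. The vector $\lb-\nu\in\BR_{\ge0}\Pi$ is orthogonal to $\xi$, hence it lies in $\BR_{\ge0}J$. It follows that $(\nu,\beta)\ge(\lb,\beta)\ge0$ for $\beta\in\Pi\setminus J$. Therefore $\nu$ is dominant, and $\nu=\lb$.
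\end{proof}

The next assertion removes all Levi subalgebras that are not of type $\mathsf A$.

\begin{prop}\label{prop:typeA}
Every non-empty $J\subset\Pi$ contains a chain $J'$ such that $\zs_J\le\zs_{J'}$.
\end{prop}
\begin{proof}
We may assume that $J$ is connected and not a chain, and that $\lb_J\ne0$. Then $\zs_{\{\ap\}}=2$ for some $\ap\in J$, so we may also assume that $\zs_J\ge3$. This means that $-\lb_J\notin W_J\lb_J$. Hence $-1\notin W_J$, which leaves two cases.

\textbullet\quad $J$ is of type $\GR{D}{n}$, with $n\ge5$ odd. Consider the subalgebra of full rank $\mathfrak{so}_{2n-6}\oplus\mathfrak{so}_6\subset\g_J$. Its second summand is $\g_{J'}$, where $J'$ is the chain of type $\GR{A}{3}$ formed by the branch node and the two spin nodes. Write $\lb_J=\lb'+\lb_{J'}$, with $\lb'$ in the first summand. Since $n-3$ is even, $\lb'$ is conjugate to $-\lb'$ in $\mathfrak{so}_{2n-6}$. Applying~\eqref{eq:mono} to both summands, we get $\zs_J\le\max\{2,\zs_{J'}\}$. Hence $\zs_J\le\zs_{J'}$.

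\textbullet\quad $J$ is of type $\GR{E}{6}$. The subalgebra of full rank of type $3\GR{A}{2}$ shows that $\zs_J\le3$. Let $J'$ be the chain of type $\GR{A}{5}$. Since $-\lb_J\notin W_J\lb_J$, the labels $(\lb,\ap)$ on $J'$ are not symmetric. Hence $-\lb_{J'}\notin W_{J'}\lb_{J'}$ and $\zs_{J'}\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
As $\co_\lb\subset\cS_m(\lb)\subset\cC_\lb$, the set $\cS_m(\lb)$ is convex if and only if it equals $\cC_\lb$. By Lemma~\ref{lm:equal}, this gives {\sf (i)}$\Leftrightarrow${\sf (ii)}. Since $\cS_m(\lb)\cap\ah_+$ is convex, Lemma~\ref{lm:vert} shows that $\cS_m(\lb)=\cC_\lb$ if and only if $\lb^J\in\cS_m(\lb)$ for all $J\subset\Pi$. By Propositions~\ref{prop:levi} and~\ref{prop:typeA}, this is equivalent to {\sf (iii)}.
\end{proof}

\begin{rmk}
For two summands with equal weights, the idea of testing the vertices of $P_\lb$ against the tensor cone is used by Boysal~\cite{boysal} and by Gao and Wang~\cite{gw}.
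\end{rmk}

\section{On Hermitian matrices with scalar sum}

\noindent
In this section, we estimate $\zs(x)$ for $x=(x_1\ge\dots\ge x_n)$, $n\ge2$.

\subsection{The lower bound}
For $\bar x=0$, the left inequality in~\eqref{eq:bal} is Hoffman's inequality for the spectrum of an $m$-colourable graph~\cite{hoffman}. It is also a special Horn inequality, with a short direct proof.

\begin{prop}\label{prop:lower}
If $m\ge2$ and $\zs(x)\le m$, then $x$ is $m$-balanced.
\end{prop}
\begin{proof}
Let $n>m$. By~\eqref{eq:mono}, there are Hermitian matrices $A_j$ with spectrum $x$ such that $A_1+\dots+A_m=m\bar x{\cdot}\mathrm{Id}$. Take an $m$-dimensional subspace $U\subset\BC^n$ containing, for each $j$, an eigenvector of $A_j$ with eigenvalue $x_1$. The compression of $A_j$ to $U$ has trace at least $x_1+(x_{n-m+2}+\dots+x_n)$, and these $m$ traces add up to $m^2\bar x$. This gives the left inequality. For the right one, replace $A_j$ with $-A_j$.
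\end{proof}

\subsection{Periodic gradings and band matrices}
Let $\zeta$ be a primitive $m$-th root of unity and $\sigma$ the conjugation by $\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^n)$. It defines a $\BZ_m$-grading of $\mathfrak{gl}_n$, and the projection to the component of degree $0$ is $A\mapsto\frac1m\sum_{k=0}^{m-1}\sigma^k(A)$. This projection keeps the entries $a_{ij}$ with $i\equiv j\pmod m$ and kills the others. Hence we have

\begin{lm}\label{lm:pinch}
Suppose that there is a Hermitian matrix $(a_{ij})$ with spectrum $x$ such that $a_{ij}=0$ whenever $i\equiv j\pmod m$. Then $\zs(x)\le m$. \qed
\end{lm}

This averaging is well known. It is applied to chromatic numbers in~\cite{we}, and for involutions it relates projections of orbits to secant varieties~\cite[Lemma\,5.1]{pa}. We shall apply it to band matrices with zero diagonal, glued together from small blocks.

For $B\subset[1,n]$, let $x_B$ be the corresponding subsequence of $x$, and set $s(B)=\sum_{i\in B}x_i$.

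\begin{lm}\label{lm:glue}
Let $\bar x=0$ and $[1,n]=B_1\sqcup\dots\sqcup B_k$, where $\#B_t\ge2$ for all $t$. Set $s_t=s(B_t\cup\dots\cup B_k)$ and $s_{k+1}=0$. Suppose that
\begin{equation}\label{eq:block}
 (s_t,0,\dots,0,-s_{t+1})\prec x_{B_t}\qquad(t=1,\dots,k).
\end{equation}
Then $\zs(x)\le M:=\max_t(\#B_t+e_t)$, where $e_t\le 2$ is the number of neighbours of $t$ in $[1,k]$.
\end{lm}
\begin{proof}
By the Schur--Horn theorem, there is a Hermitian operator $A_t$ on $V_t=\BC^{\#B_t}$ with spectrum $x_{B_t}$ and diagonal $(s_t,0,\dots,0,-s_{t+1})$. Let $A=\bigoplus_tA_t$, and list the standard bases of $V_1,\dots,V_k$ one after another.

For each $t<k$, let $v$ be the last basis vector of $V_t$ and $v'$ the first one of $V_{t+1}$. Replace this pair with $(v\pm v')/\sqrt2$. The pairs are disjoint, because $\#B_t\ge2$. Since $(Av,v')=0$, the diagonal entries of $A$ at both new vectors equal $\frac12(-s_{t+1}+s_{t+1})=0$. As $s_1=s_{k+1}=0$, the matrix $(a_{ij})$ of $A$ in the new orthonormal basis has zero diagonal.

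An entry $a_{ij}$ can be nonzero only if the $i$-th and $j$-th basis vectors have nonzero components in a common $V_t$. The vectors with a nonzero component in $V_t$ occupy $\#B_t+e_t$ consecutive places. Hence $a_{ij}=0$ for $|i-j|\ge M$, and Lemma~\ref{lm:pinch} applies.
\end{proof}

\subsection{The upper bound}
We construct the blocks by removing entries from the two ends of $x$, while keeping the sum of the remaining entries small.

\begin{thm}\label{thm:upper}
Let $m\ge2$. If $x_I$ is $m$-balanced for every interval $I\subset[1,n]$, then $\zs(x)\le m+2$.
\end{thm}
\begin{proof}
We may assume that $\bar x=0$. Say that an interval $I=[a,b]$ is {\it admissible} if $a<b$ and $x_b\le s(I)\le x_a$. The interval $[1,n]$ is admissible.

1$^o$. Let $I=[a,b]$ be admissible, with $\#I\ge m+1$ and $s(I)\ge0$. We claim that there is an admissible $I'=[a+1,c]\subset I$ such that
\begin{equation}\label{eq:step}
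 \#(I\setminus I')\le m-1,\qquad s(I')\le0,\qquad s(I)-s(I')\le x_a .
\end{equation}
Indeed, the left inequality in~\eqref{eq:bal} for $x_I$ gives
\[
 s([a+1,b-m+1])\ge\Bigl(1-\frac m{\#I}\Bigr)s(I)\ge0 .
\]
Let $c\le b$ be the largest index with $s([a+1,c-1])\ge0$. Then $c\ge b-m+2\ge a+2$, which gives the first condition in~\eqref{eq:step}. The second follows from the maximality of $c$ if $c<b$, and from $s(I)\le x_a$ if $c=b$. The non-empty interval $[a+1,c-1]$ has non-negative sum, hence
\[
 x_c\le s(I')\le0\le x_{a+1}.
\]
Thus $I'$ is admissible. Moreover, $x_i\le0$ for all $i>c$, which gives the third condition.

2$^o$. If instead $s(I)\le0$, apply 1$^o$ to the reversed sequence. This yields an admissible $I'=[d,b-1]\subset I$ such that
\[
 \#(I\setminus I')\le m-1,\qquad s(I')\ge0,\qquad s(I)-s(I')\ge x_b .
\]

3$^o$. We now define admissible intervals $I_1=[1,n]\supset I_2\supset\cdots$ and blocks $B_t=I_t\setminus I_{t+1}$. In the notation of Lemma~\ref{lm:glue}, we then have $s_t=s(I_t)$.

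Suppose that $I_t=[a,b]$ has at least $m+2$ elements. By symmetry, assume that $s_t\ge0$, and take $I'$ as in 1$^o$. There are two possibilities.

\textbullet\quad If $\#(I_t\setminus I')\ge2$, set $I_{t+1}=I'$. The numbers $s_t$ and $-s_{t+1}$ are non-negative, their sum is at most $x_a$, and $a\in B_t$.

\textbullet\quad If $I'=[a+1,b]$, then $\#I'\ge m+1$ and $s(I')\le0$. Let $I_{t+1}$ be the result of applying 2$^o$ to $I'$. Then $a,b\in B_t$, and
\[
 0\le s_t\le x_a,\qquad x_b\le s(I')-s_{t+1}\le-s_{t+1}\le0 .
\]

In both cases $2\le\#B_t\le m$, and~\eqref{eq:block} holds by Lemma~\ref{lm:maj}.

We stop at the first $k$ with $\#I_k\le m+1$ and set $B_k=I_k$. For this block, \eqref{eq:block} follows from admissibility and Lemma~\ref{lm:maj}. Since $e_k\le1$, we have $\#B_t+e_t\le m+2$ for all $t$. It remains to apply Lemma~\ref{lm:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
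The lower bound follows from Theorem~\ref{thm:main1} and Proposition~\ref{prop:lower}. If $J$ is a chain, then every interval of $x^J$ with at least two entries is the spectrum of $\lb$ along a subchain. Hence Theorem~\ref{thm:upper} applies to $x^J$ with $m=\hof(\lb)$, and Theorem~\ref{thm:main1} gives the upper bound.
\end{proof}

\section{Applications and complements}

\subsection{Orbits of fundamental weights}
For $\ap\in\Pi$, let $\varpi_\ap$ be the corresponding fundamental weight, and let $\ell(\ap)$ be the largest cardinality of a chain having $\ap$ as an end node.

\begin{thm}\label{thm:fund}
One has $\car(\varpi_\ap)=\hof(\varpi_\ap)=\ell(\ap)+1$.
\end{thm}
\begin{proof}
Set $\ell=\ell(\ap)$. Along a chain of cardinality $\ell$ starting at $\ap$, the spectrum is proportional to $(1,0,\dots,0)\in\BR^{\ell+1}$. It is not $m$-balanced for $2\le m\le\ell$. Hence $\hof(\varpi_\ap)\ge\ell+1$.

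The spectrum $x$ along an arbitrary chain is either constant or takes two values, with multiplicities $p\le q$. In the latter case, $\ap$ is an end node of a subchain of cardinality $q$, so that $q\le\ell$. It therefore suffices to prove that $\zs(x)\le q+1$. This is clear if $p=1$. If $p=q$, then $\zs(x)=2$.

Let $2\le p<q$. We may assume that $x$ has $p$ entries equal to $q$ and $q$ entries equal to $-p$. Set $p_1=\lfloor p/2\rfloor$ and $q_1=\lceil p_1q/p\rceil$. Then
\[
 p_1+1\le q_1\le\lceil q/2\rceil<q .
\]
Let $B_1$ index $p_1$ positive and $q_1$ negative entries, and let $B_2$ be its complement. Both blocks contain entries of both signs, and $s_2=q_1p-p_1q$ satisfies $0\le s_2<p$. By Lemma~\ref{lm:maj}, condition~\eqref{eq:block} holds. Finally,
\[
 \#B_1\le\lfloor p/2\rfloor+\lceil q/2\rceil\le q,\qquad \#B_2\le p+q-2p_1-1\le q .
\]
Since $e_1=e_2=1$, Lemma~\ref{lm:glue} gives $\zs(x)\le q+1$.
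\end{proof}

The resulting values are listed in Table~\ref{table:fund}, with Bourbaki's numbering of the simple roots. The first row concerns projections of a fixed rank, the case considered in~\cite{cw}.

\begin{table}[ht]
\caption{Carath\'eodory numbers for the fundamental weights}\label{table:fund}
\begin{tabular}{>{$}c<{$}|l}
\Delta & $\car(\varpi_i)$\\ \hline\hline
\GR{A}{n} & $\max\{i,n+1-i\}+1$\\
\GR{B}{n},\ \GR{C}{n} & $\max\{i,n-i\}+1$ for $i<n$; \ $2$ for $i=n$\\
\GR{D}{n},\ n\ge4 & $\max\{i,n-i\}+1$ for $i\le n-2$; \ $n$ for $i=n-1,n$\\
\GR{E}{6} & $6,5,5,4,5,6$\\
\GR{E}{7} & $7,6,6,5,5,6,7$\\
\GR{E}{8} & $8,7,7,6,5,6,7,8$\\
\GR{F}{4} & $3,3,3,3$\\
\GR{G}{2} & $2,2$\\ \hline
\end{tabular}
\end{table}

\begin{ex}
Let $\g=\mathfrak{so}(n,n)$, $n\ge4$. Here $SO(n)\times SO(n)$ acts on the real $n\times n$ matrices, and $SO(n)$ is the orbit of a multiple of $\varpi_n$. Thus every point of $\conv SO(n)$ is the average of $n$ rotations, and some point is not a convex combination of fewer. The same number occurs for the orbit $SO(2n)/U(n)\subset\mathfrak{so}(2n)$ of orthogonal complex structures.
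\end{ex}

\subsection{Orbitopes with small Carath\'eodory number}
In the classical types, the next assertion is the result of~\cite{gw}.

\begin{cl}\label{cor:two}
One has $\car(\lb)=2$ if and only if $\hof(\lb)=2$, and this happens if and only if $(\lb,\ap)=(\lb,\beta)$ for all $\ap,\beta\in\Pi$ joined by a simple edge.
\end{cl}
\begin{proof}
If $\car(\lb)=2$, then $\hof(\lb)=2$. For a chain $\{\ap,\beta\}$ and $m=2$, condition~\eqref{eq:bal} says that $(\lb,\ap)=(\lb,\beta)$. If all these equalities hold, then each $x^J$ is an arithmetic progression, so that $\zs(x^J)\le2$.
\end{proof}

More generally, comparable labels give a bound that does not depend on the rank.

\begin{cl}\label{cor:ratio}
If $m\ge2$ and $\max_{\ap\in\Pi}(\lb,\ap)\le\binom m2\min_{\ap\in\Pi}(\lb,\ap)$, then $\car(\lb)\le m+2$.
\end{cl}
\begin{proof}
Let $x=x^J$ have length $n=m+k$, where $k\ge1$. By Theorem~\ref{thm:main2} and reversal, it suffices to check the right inequality in~\eqref{eq:bal}. Summation by parts gives
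\begin{equation}\label{eq:parts}
 n(x_1+\dots+x_{m-1}+x_n-m\bar x)=\sum_{d=1}^{n-1}u_d(x_d-x_{d+1}),
\end{equation}
where $u_d=n\min\{d,m-1\}-md$. Let $U_+$ be the sum of the positive $u_d$ and $-U_-$ the sum of the negative ones. Taking $x_i=-i$ in~\eqref{eq:parts}, we get $U_+-U_-=\frac12(m-2)kn$. Furthermore,
\[
 U_-=\sum_{j\ge0}(k-jm)_+\le\frac{k(k+m)}{m+1}.
\]
This is obvious for $k\le m$. Replacing $k$ with $k+m$ increases the left side by $k+m$ and the right side by $\frac{2m}{m+1}(k+m)$, so it holds for all $k$. Consequently,
\[
 U_+\ge\Bigl(1+\frac{(m-2)(m+1)}2\Bigr)U_-=\binom m2U_- ,
\]
and~\eqref{eq:parts} is non-negative.
\end{proof}

\subsection{Majorisation with few conjugates}\label{subs:maj}
Let $B$ be a non-scalar Hermitian matrix with spectrum $x=(x_1\ge\dots\ge x_n)$. By~\eqref{eq:kostant}, the convex hull of its unitary orbit consists of the Hermitian matrices whose spectrum is majorised by $x$. By Theorem~\ref{thm:main1}, all these matrices are convex combinations of $m$ conjugates of $B$ if and only if
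\[
 m\ge\car(x):=\max_I\zs(x_I),
\]
where $I$ ranges over the intervals in $[1,n]$. Equal weights then suffice. The same number serves for real symmetric matrices and orthogonal conjugates, since the Weyl group is the same. We can also say exactly when the universal bound $n$ is attained.

\begin{prop}\label{prop:max}
For $n\ge3$, one has $\car(x)\le n-1$ if and only if $x_{n-1}\le\bar x\le x_2$.
\end{prop}
\begin{proof}
The condition says that $x$ is $(n-1)$-balanced, so it is necessary. Conversely, let $\bar x=0$ and $x_{n-1}\le0\le x_2$. Since $\zs(x_I)\le\#I$, it suffices to prove that $\zs(x)\le n-1$. Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $B$, with $Bv_i=x_iv_i$. There are unit vectors $u\in\langle v_1,v_n\rangle$ and $u'\in\langle v_2,v_{n-1}\rangle$ with $(Bu,u)=(Bu',u')=0$. They satisfy $(u,u')=(Bu,u')=0$. The compression of $B$ to $\langle u,u'\rangle^\perp$ is traceless, so it has zero diagonal in some orthonormal basis. Put $u$ before this basis and $u'$ after it, and apply Lemma~\ref{lm:pinch} with $m=n-1$.
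\end{proof}

\begin{ex}\label{ex:gap}
Take $x=(3,3,2,0,0)$, i.e., $\lb=\varpi_2+2\varpi_3$ in type $\GR{A}{4}$. For $m=3$ and the intervals $[1,4]$, $[2,5]$, $[1,5]$, condition~\eqref{eq:bal} reads
\[
 5\le6\le6,\qquad 3\le\tfrac{15}4\le5,\qquad 3\le\tfrac{24}5\le6 .
\]
Together with Corollary~\ref{cor:two}, this gives $\hof(\lb)=3$.

Assume that $A_1+A_2+A_3=\frac{24}5\mathrm{Id}$, where each $A_j$ has spectrum $x$. The three planes $\ker A_j\subset\BC^5$ are linearly dependent, so some $2$-dimensional subspace $U$ meets each of them non-trivially. The compression of $A_j$ to $U$ has trace at most $3$. Hence $\frac{48}5\le9$, which is false. Thus $\zs(x)\ge4$, and $\car(\lb)=4$ by Proposition~\ref{prop:max}.
\end{ex}

{\it\bfseries Question}. Is $\car(\lb)=\hof(\lb)$ whenever $\hof(\lb)\ge4$?

\end{document}
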